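\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GW}{\mathit{GW}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pe}{\mathcal{P}^{\rm ev}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
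\newcommand{\hC}{\widehat{C}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\inc}{{\rm inc}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ep}{\epsilon}
\newcommand{\arr}{\rightarrow}
\newcommand{\se}{\subseteq}

\begin{document}

\title{Optimal homology stability for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be a hyperbolic unitary group over a commutative local ring with
an infinite residue field. We show that $H_l(G_n,\z)\arr H_l(G_{n+1},\z)$ is
always bijective for $l\le n$. If the involution is non-trivial on the
residue field, the map is surjective for $l\le 2n$ and bijective for
$l\le 2n-1$. None of these three bounds can be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative local ring with an involution and an infinite
residue field, and let $G_n=U^\ep_{2n}(R,\Lambda)$ be the hyperbolic unitary
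group. This paper is about the maps
\[
H_l(\inc):H_l(G_n,\z)\arr H_l(G_{n+1},\z).
\]
Mirzaii \cite[Thm. 4.5]{mir} proved that they are surjective for $l\le n-1$
and bijective for $l\le n-2$. Both bounds have since been raised by one: for
infinite fields by Essert \cite{ess}, for all fields except $\F_2$ by Sprehn
and Wahl \cite{s-w}, and for orthogonal groups over local rings with
$2\in R^\ast$ by Schlichting and Sood \cite{s-s}. For symplectic groups
Schlichting \cite{sch} doubled the range, to surjectivity for $l\le 2n+1$
and bijectivity for $l\le 2n$. For a non-trivial involution we know of no
earlier general result beyond degree $n$, even over a field.

\begin{main}
Let $R$ and $G_n$ be as above.
\par{\rm (i)} For any involution, any $\ep$ and any $\Lambda$, the map
$H_l(\inc)$ is bijective for $l\le n$.
\par{\rm (ii)} If the involution is non-trivial on the residue field, then
$H_l(\inc)$ is surjective for $l\le 2n$ and bijective for $l\le 2n-1$.
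\par{\rm (iii)} These bounds are optimal. For every $n$, surjectivity fails
in degree $n+1$ for $O_{n,n}(\R)$ and in degree $2n+1$ for $U_{n,n}(\C)$.
For every $n\ge 2$ there is an infinite field with a non-trivial involution
for which injectivity fails in degree $2n$.
\end{main}

We prove (ii) for all quadratic algebras over a local ring with an infinite
residue field, for forms that need not be hyperbolic, and for special unitary
groups. The group $U_{n,n}$ is a form of $\GL_{2n}$, so the theorem of
Nesterenko and Suslin \cite{n-s} suggests bijectivity in degree $2n$ as well.
The last statement of (iii) shows that this is false.

The idea behind (ii) is to replace isotropic frames, whose length is at most
$n$, by frames whose Gram matrix is alternating with entries in the fixed
ring $A$. These have length up to $2n$. They allow us to regard the unitary
groups as a module over the groups $\Sp_{2r}(A)$, and then to apply
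Schlichting's theorem. Part (i) comes in the same way from the groups
$\GL_r(R)$. Our genericity condition on frames is the one that Sarwar and
Schlichting \cite{sa-s} use for symplectic spaces, and the method of general
position goes back to Panin \cite{pan}; see also \cite{mir}. The use of bar
constructions, and their comparison with buildings, follows Galatius, Kupers
and Randal-Williams \cite{gkrw}.

The acyclicity results are in section 2 and the spectral sequence is in
section 3. Parts (i) and (ii) are proved in section 4, and part (iii) in
section 5.

We now fix the notation. Rings are commutative. We are given an involution
$r\mapsto\bar r$ of $R$, an element $\ep$ with $\ep\bar\ep=1$, and an additive
group $\Lambda$ with $\{r-\ep\bar r\}\se\Lambda\se\{r:r=-\ep\bar r\}$ and
$r\bar r\Lambda\se\Lambda$ for all $r$. A \emph{space} is a free $R$-module
$V$ of finite rank with the maps
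\[
h(v,w)=\varphi(v,w)+\ep\,\overline{\varphi(w,v)},\qquad
q(v)=\varphi(v,v)\bmod\Lambda,
\]
where $\varphi$ is sesquilinear (linear in $w$) and $h$ is non-singular. Its
isometry group is $U(V)$. A submodule is \emph{isotropic} if $h$ and $q$
vanish on it. A \emph{hyperbolic pair} $(e,f)$ satisfies $q(e)=q(f)=0$ and
$h(e,f)=1$; it spans a hyperbolic plane $\hyp$. We work in two settings.
\begin{itemize}
\item[(I)] $R$ is local with an infinite residue field, $V_0=0$, and $A$ is
the subring generated by the norms $r\bar r$.
\item[(II)] $A$ is local with an infinite residue field $k$,
$R=A[\theta]/(\theta^2-a_1\theta+a_0)$ with the $A$-linear involution
$\bar\theta=a_1-\theta$, $\ep=-1$, $\Lambda=A$, and $V_0$ is any space.
\end{itemize}
In (I) the ring $A$ is also local, since $a^{-1}=a\cdot a^{-1}\overline{a^{-1}}$
for $a\in A\cap R^\ast$. Its residue field is infinite and $\Lambda$ is an
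$A$-module. In both settings we put $V_n=\hyp^n\perp V_0$ and $G_n=U(V_n)$,
we denote the standard hyperbolic pairs by $(e_i,f_i)$, and $\inc$ is the
map $g\mapsto\diag(I_2,g)$.

Homology has integral coefficients unless others are shown. For a simplicial
complex or a poset $X$, we write $C_\ast(X)$ for its oriented chain complex
and $\hC_\ast(X)$ for the augmented complex \emph{graded by the number of
vertices}. Thus $\hC_0(X)=\z$ and $H_p(\hC_\ast(X))=\tH_{p-1}(X)$. We call
$X$ \emph{$d$-acyclic} if $\tH_i(X)=0$ for $i\le d$.

\section{Isotropic and real posets}

Let $(e,f)$ be a hyperbolic pair in a space $V$ and let $V'$ be its orthogonal
complement. For $y\in V'$ and $c\in R$ with $q(y)+\bar c=0$ in $R/\Lambda$,
the Eichler transformation $E(y,c)\in U(V)$ is given by
\[
e\mapsto e,\qquad f\mapsto f+y+ce,\qquad
x\mapsto x-\bar\ep\,h(y,x)e\quad(x\in V').
\]
These are exactly the isometries that fix $e$ and act trivially on
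$e^\perp/Re$. They permute transitively the vectors $f'$ for which $(e,f')$
is a hyperbolic pair. Every isotropic unimodular vector $e$ belongs to a
hyperbolic pair: take $f$ with $h(e,f)=1$ and correct it by a multiple of $e$.

\begin{lem}\label{trans}
{\rm (i)} Assume $n\ge2$ in setting {\rm (I)}, or $n\ge1$ in setting
{\rm (II)}. Given finitely many unimodular vectors $w_i\in V_n$, there is an
isotropic vector $v$ with $h(v,w_i)\in R^\ast$ for all $i$.
\par{\rm (ii)} For $r\le n$, the group $G_n$ acts transitively on the sequences
of $r$ mutually orthogonal hyperbolic pairs in $V_n$.
\end{lem}
\begin{proof}
(i) We look for $v=E(y,c)f$, where $(e,f)=(e_1,f_1)$. If
$w=\alpha e+x+\beta f$ with $x\in V'$, then
\[
h(v,w)=\ep\alpha+h(y,x)+\bar c\beta.
\]
In (I) take $\bar c=-\varphi(y,y)$. Modulo the maximal ideal, $h(v,w)$ is a
polynomial function of $y$ over the fixed field of the residue field, which is
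infinite. The three terms are its homogeneous parts. They do not all vanish,
because $w$ is unimodular and $V'$ contains a hyperbolic plane. In (II) take
$\bar c=-\varphi(y,y)+a$ with $a\in A$. Modulo each of the (at most two)
maximal ideals of $R$ we get a non-zero polynomial function of $(y,a)$ over
$k$. In both settings, finitely many such functions can be made non-zero
simultaneously.

(ii) By induction on $r$ and the remarks above, it is enough to show that
$G_n$ is transitive on isotropic unimodular vectors. Two such vectors $e,e'$
with $h(e,e')=u\in R^\ast$ lie in one orbit, because $(e,u^{-1}e')$ and
$(e',\bar\ep\,\bar u^{-1}e)$ are hyperbolic pairs spanning the same plane.
Now use (i). In the remaining case, (I) with $n=1$, every unimodular vector
pairs to a unit with $e_1$ or with $f_1$.
\end{proof}

In setting (I), let $\II(V)$ be the poset of non-zero isotropic free direct
summands of $V$, and put ${\rm St}_n=\tH_{n-1}(\II(V_n))$. The acyclicity in
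the next theorem is known \cite[Rem. 1]{mir}. For fields the vanishing of the
coinvariants is known too \cite{aps}. One argument gives both.

\begin{thm}\label{iso}
In setting {\rm (I)} the poset $\II(V_n)$ is $(n-2)$-acyclic, and
$H_0(G_n,{\rm St}_n)=0$ for $n\ge2$.
\end{thm}
\begin{proof}
If $V=V'\perp V''$, the non-zero sums $W'\oplus W''$ with
$W'\in\II(V')\cup\{0\}$ and $W''\in\II(V'')\cup\{0\}$ form a subposet of
$\II(V)$ homeomorphic to the join $\II(V')\ast\II(V'')$. So each ordered
hyperbolic basis $(e_i',f_i')$ of $V_n$ gives an \emph{apartment class} in
${\rm St}_n$, the join of the cycles $[Re_i']-[Rf_i']$. We prove by induction
on $n$ that $\II(V_n)$ is $(n-2)$-acyclic and that these classes generate
${\rm St}_n$. For $n=1$ this follows from the last sentence of the preceding
proof.

Let $n\ge2$ and let $z$ be a reduced cycle. By Lemma \ref{trans} there is an
isotropic unimodular $e$ such that $z$ is supported on $Y=\{W:h(e,W)=R\}$. Put
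\[
Z=Y\cup\{W\in\II(V_n):W\se e^\perp,\ W+Re\in\II(V_n)\},
\]
and let $Z'$ be $Z$ without the rank one elements of $Y$. The inequalities
$W\ge W\cap e^\perp\le(W\cap e^\perp)+Re\ge Re$ show that $Z'$ is
contractible. A removed element has the form $Rf$, with $(e,f)$ a hyperbolic
pair. Its link is $\II(V_f)$, where
$V_f=\langle e,f\rangle^\perp\simeq V_{n-1}$. Hence
$\tH_i(Z)\simeq\bigoplus_f\tH_{i-1}(\II(V_f))$. The join
$\{Re,Rf\}\ast\II(V_f)$ lies in $Z$, and its homology maps isomorphically
onto the summand indexed by $f$. This completes the induction.

All apartment classes have the same image $\alpha$ in $H_0(G_n,{\rm St}_n)$.
Let $n=2$, $L=Re_1+Re_2$ and $L'=Rf_1+Rf_2$. For a unimodular $v\in L$, let
$p_v$ be the path
\[
L,\quad Rv,\quad Rv+(L'\cap v^\perp),\quad L'\cap v^\perp,\quad L'.
\]
With a fixed sign convention, $p_v-p_w$ is the apartment class of a basis
$(v,w)$ of $L$ and its dual basis in $L'$. The identity
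\[
(p_{e_1}-p_{e_1+e_2})+(p_{e_1+e_2}-p_{e_2})=p_{e_1}-p_{e_2}
\]
gives $2\alpha=\alpha$. For $n>2$, join this identity with an apartment class
of $V_{n-2}$.
\end{proof}

For the rest of this section we are in setting (II), with $V=V_n$ and $n\ge1$.
Put
\[
d_n=\begin{cases}2n-1&\text{if $V_0=0$,}\\2n&\text{if $V_0\neq0$.}\end{cases}
\]
Identify $R/\Lambda$ with $A$ by $\lambda(a+a'\theta)=a'$. Since
$\lambda(\bar r)=-\lambda(r)$, the map $q$ is an ordinary quadratic form on
the $A$-module $V$, with polar form $b=\lambda\circ h$. It is non-singular,
because $(r,r')\mapsto\lambda(rr')$ is a perfect pairing. It has rank
$2\rk_RV$ and a hyperbolic summand of rank $4n$. A basis of a direct summand
of the $A$-module $V$ on which $q$ vanishes will be called a \emph{null
sequence}. For an $A$-module $W$ we write $W_k=W\otimes_Ak$.

\begin{dfn}
A \emph{real frame} is a null sequence which is also a basis of a direct
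summand of the $R$-module $V$. Its $A$-span $W$ is a \emph{real submodule};
the restriction of $h$ to $W$ is an alternating form with values in $A$. We
call $W$ \emph{regular} if $\dim\rad W_k\le1$. A real frame is
\emph{generic} if all its subsequences span regular submodules. The generic
frames, with their order forgotten, are the simplices of a complex $\UU(V)$.
\end{dfn}

A regular submodule of even rank is non-singular. One of odd rank has the
form $W_0\perp Ae$ with $W_0$ non-singular. By Lemma \ref{trans}, a regular
submodule of rank at most $2n$ is conjugate to a submodule of
$\sum_{i\le n}(Ae_i+Af_i)$.

Whether a null sequence $(v_i)$ is a generic frame depends only on its image
in $V_k$, and it is a Zariski open condition on that image. Indeed, the
condition is that the vectors $v_i,\theta v_i$ be linearly independent over
$k$ (the ring $R_k$ is self-injective) and that the principal minors of even
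size of the Gram matrix be non-zero. We will use the following fact.
\begin{itemize}
\item[$(\ast)$] In a non-singular quadratic space of dimension $2m$ over the
infinite field $k$, the set of null sequences of length $j<m$ is empty or
irreducible in the Zariski topology.
\end{itemize}
By Witt's theorem the orthogonal group is transitive on this set. As $j<m$,
each stabilizer contains a reflection. So the $k$-points of the identity
component already act transitively, and they are Zariski dense in that
component.

\begin{lem}\label{exch}
Let $A=k$, let $p<d_n$ and let $(v_1,\dots,v_p)$ be a generic frame. There are
vectors $l_0,\dots,l_p$ such that $(v_1,\dots,v_i,l_i,\dots,l_p)$ is a generic
frame for $0\le i\le p$, and $b(l_{i-1},v_i)\neq0$ for $1\le i\le p$.
\end{lem}
\begin{proof}
The frame lies in a non-singular real submodule $W$ of dimension $2n>p$.
Choose $l_p\in W$ outside the span of the $v_i$, and not orthogonal to the
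radical of the span of any subsequence of odd length. This excludes finitely
many proper subspaces, and $(v_1,\dots,v_p,l_p)$ is then generic.

Suppose that $l_i,\dots,l_p$ have been found, with $i\ge1$, and let
$w=(v_1,\dots,v_{i-1},l_i,\dots,l_p)$. The quotient of the $b$-orthogonal
complement of $w$ by the span of $w$ is non-singular of dimension
$2(\rk_RV-p)\ge4$. By $(\ast)$ with $j=1$, the set of all $u$ such that
$(w,u)$ is a null sequence is irreducible. The condition that $(w,u)$ be
generic is open and holds for $u=v_i$. The condition $b(u,v_i)\neq0$ is open
and holds for a hyperbolic partner of $v_i$ in the quotient. Take for
$l_{i-1}$ a vector satisfying both.
\end{proof}

\begin{thm}\label{frames}
The complex $\UU(V_n)$ is $(d_n-2)$-acyclic.
\end{thm}
\begin{proof}
Let $z\in\hC_p(\UU(V))$ be a cycle with $p<d_n$. Let $\FF$ be the finite set
of all faces of its simplices, including the empty one, and fix an order on
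each face. For a null sequence $l=(l_0,\dots,l_p)$ and
$s=(v_1,\dots,v_i)\in\FF$, define the vector
\[
u_s(l)=\det\begin{pmatrix}
l_0&\cdots&l_i\\
b(l_0,v_1)&\cdots&b(l_i,v_1)\\
\vdots&&\vdots\\
b(l_0,v_i)&\cdots&b(l_i,v_i)
\end{pmatrix}
\]
by expansion along the first row. It lies in the $A$-span of $l$ and is
$b$-orthogonal to $s$. So, for a chain $s_0\subsetneq\dots\subsetneq s_j$ in
$\FF$, the form $q$ vanishes on the $A$-span of
\begin{equation}\label{cone}
(s_0,\ u_{s_0}(l),\dots,u_{s_j}(l)).
\end{equation}
We claim that for some $l$ all the sequences \eqref{cone} are generic frames.

First we work in $V_k$. The set $\Omega$ of null sequences of length $p+1$ is
irreducible by $(\ast)$, and each chain imposes an open condition on $\Omega$.
To see that it can be satisfied, extend the chain to a maximal one, with
members $t_i=\{v_1,\dots,v_i\}$ for $0\le i\le p$, and take $l$ from Lemma
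\ref{exch}. Then $b(l_a,v_c)=0$ for $c\le a$ and $b(l_{c-1},v_c)\neq0$, so
$u_{t_i}(l)$ is a non-zero multiple of $l_i$. Hence \eqref{cone} is generic.

Let $(x_i)$ and $(x_i')$ be dual null sequences of length $p+1$ in $V$. By
irreducibility there is an $l\in\Omega$ which satisfies all the conditions and
for which the matrix $(b(l_i,x_j'))$ is invertible. Up to the action of
$\GL_{p+1}(k)$ we have $l_i=x_i+y_i+\sum_j\alpha_{ij}x_j'$, where $y_i$ is
$b$-orthogonal to all $x_j,x_j'$ and
\[
\alpha_{ii}=-q(y_i),\qquad\alpha_{ij}+\alpha_{ji}=-b(y_i,y_j).
\]
Lift the $y_i$ to the $b$-orthogonal complement of the $x_j,x_j'$ in $V$, lift
the $\alpha_{ij}$ with $i<j$ to $A$, and define the other coefficients by
these equations. This lifts $l$ to a null sequence in $V$ and proves the claim.

Let $Y$ be the complex whose vertices are those of $\FF$ together with symbols
$[s]$, $s\in\FF$, and whose simplices are the members of $\FF$ and the sets
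$s\cup\{[s_0],\dots,[s_j]\}$ with $s\se s_0\subsetneq\dots\subsetneq s_j$. By
the claim, $[s]\mapsto u_s(l)$ extends the inclusion of $\FF$ to a simplicial
map $Y\arr\UU(V)$. For $\emptyset\neq t\in\FF$, the full subcomplex of $Y$ on
the vertices of $t$ and the $[s]$ with $\emptyset\neq s\se t$ is a cone with
apex $[t]$. By the acyclic carrier theorem, $z$ is homologous in $Y$ to its
barycentric subdivision. The latter lies in a cone with apex $[\emptyset]$.
Therefore $z$ is a boundary.
\end{proof}

\begin{dfn}
Let $\PP(V)$ be the set of non-zero regular real submodules of $V$, where
$U<W$ means that $U\subsetneq W$ and $U_k\cap\rad W_k=0$. This relation is
transitive. Let $\Pe(V)$ be the subposet of submodules of even rank; it is
ordered by inclusion.
\end{dfn}

\begin{thm}\label{real}
The poset $\PP(V_n)$ is $(d_n-2)$-acyclic.
\end{thm}
\begin{proof}
Every chain can be refined to a chain $U_1<U_2<\cdots$ with the same largest
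element and $\rk U_i=i$. Indeed, let $U<W$ or $U=0$, and suppose that
$\rk W-\rk U\ge2$. If $\rk U$ is even, choose $x\in W$ orthogonal to $U$ whose
image is not in $\rad W_k$. If $\rk U$ is odd, choose $x\in W$ whose image is
not orthogonal to $\rad U_k$. In both cases $U+Ax$ is regular and lies strictly
between $U$ and $W$.

Let $P$ be a finite subposet. We want vectors $x_W\in W$, for $W\in P$, such
that for each chain $W_1<\dots<W_j$ in $P$ the vectors $x_{W_1},\dots,x_{W_j}$
are a basis of a regular submodule $\le W_j$. For a single chain this is an
open condition on $\prod_{W\in P}W_k$. It can be satisfied: refine the chain
as above, note that $U_i\se W_i$, and take a basis of $U_j$ adapted to the
$U_i$. Since $k$ is infinite, the vectors $x_W$ exist.

They define a simplicial map $g:P\arr\UU(V)$. The $A$-span defines a poset map
$g'$ from the non-empty simplices of $\UU(V)$ to $\PP(V)$, because a proper
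face of a generic frame of odd length lies in a non-singular face. For every
chain $c$ in $P$ we have $g'g(c)\le\max c$. So the inclusion of $P$ in
$\PP(V)$ factors through $\UU(V)$ up to homotopy, and Theorem \ref{frames}
applies.
\end{proof}

\section{The spectral sequence}

We need the following result of Mirzaii \cite[Thm. 3.3]{mir}, which extends
\cite[\S1]{n-s}. Let $N_1,N_2$ be modules over a local ring $A$ with an
infinite residue field, let $a\in A^\ast$ act on $N_1$ by $a$ and on $N_2$ by
$a^2$, and let $\F$ be a prime field. Then
\begin{equation}\label{weights}
H_\ast(A^\ast,H_i(N_1,\F)\otimes H_j(N_2,\F))=0\qquad\text{if $i+j>0$.}
\end{equation}

\begin{lem}\label{kill}
Let $1\arr N_2\arr N\arr N_1\arr1$ be a central extension, where $N_1,N_2$ are
$A$-modules. Let $L$ be a group acting on $N$, with a central subgroup $A^\ast$
which acts on $N_1$ and $N_2$ as above. Then $L\arr N\rtimes L$ induces an
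isomorphism on homology with any trivial coefficients.
\end{lem}
\begin{proof}
It suffices to treat prime fields as coefficients. Comparing the
Lyndon--Hochschild--Serre spectral sequences with quotient $L/A^\ast$, we may
assume $L=A^\ast$. The spectral sequences for the normal subgroups $N_2$ of
$N\rtimes A^\ast$ and $N_1$ of $N_1\rtimes A^\ast$ reduce this case to
\eqref{weights}.
\end{proof}

In setting (II), let $M$ be any $\z[R^\ast]$-module, on which $G_n$ acts
through the determinant. In setting (I), let $M=\z$. The next theorem says
that equivariant homology does not see the submodules of odd rank.

\begin{thm}\label{odd}
In setting {\rm (II)}, inclusion induces an isomorphism
\[
H_\ast(G_n,\hC_\ast(\Pe(V_n))\otimes M)\simeq
H_\ast(G_n,\hC_\ast(\PP(V_n))\otimes M).
\]
\end{thm}
\begin{proof}
Add the submodules of odd rank to $\Pe$ in order of increasing rank. The link
of a new element $W$ is $\PP_{<W}\ast\Pe_{>W}$. Filter by the number of
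vertices in $\PP_{<W}$ and use Shapiro's lemma. We see that it is enough to
prove
\[
H_\ast(S,\hC_\ast(\Pe_{>W})\otimes M)=0,
\]
where $S$ is the stabilizer of $W$ and of a chain in $\PP_{<W}$. Let $U$ be the
largest element of this chain, or $0$ if the chain is empty. Because
$U_k\cap\rad W_k=0$, we can write $W=W_0\perp Ae$ with $U\se W_0$. Choose a
hyperbolic pair $(e,f)$ orthogonal to $W_0$ and put
$V'=\langle e,f\rangle^\perp$.

The group $S$ preserves the radical $Ae$ of $W$. So the elements of $S$ that
fix $U$ pointwise and act trivially on $e^\perp/Re$ form a normal subgroup
$S'$, and it suffices to prove the vanishing for $S'$. Let $T\simeq A^\ast$
consist of the maps $t_a:e\mapsto ae$, $f\mapsto a^{-1}f$ which are the
identity on $V'$. For an $A$-submodule $J\se V'$, let $N(J)$ be the group of
all $E(y,c)$ with $y\in J$. It is a central extension of $J$ by $A$, and
$t_aE(y,c)t_a^{-1}=E(ay,a^2c)$. We have
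\[
S'=N(J_0)\rtimes T,\qquad J_0=\{y\in V':h(y,U)=0,\ h(y,W_0)\se A\}.
\]
In particular $S'$ acts trivially on $M$.

Let $Y=\{W'\in\Pe_{>W}:f\in W'\}$. Each $W'\in Y$ equals
$Ae\oplus Af\oplus(W'\cap V')$, so $T$ fixes $Y$ pointwise. Moreover $Y$ is
contractible, since it has the least element $W+Af$.

Every chain in $\Pe_{>W}$ is $S'$-conjugate to exactly one chain in $Y$. For
the existence, choose in its smallest member a vector $f'$ orthogonal to $W_0$
with $h(e,f')=1$. Then $f'=E(y,c)f$ with $y$ orthogonal to $W_0$, and
$E(y,c)^{-1}\in S'$ moves the chain into $Y$. For the uniqueness, note that
$W'\in Y$ is determined by the image of $W'\cap e^\perp$ in $e^\perp/Re$, which
$S'$ does not change.

The stabilizer in $S'$ of a chain in $Y$ with smallest member $W'$ is
$N(J_0\cap W')\rtimes T$. Indeed, if $E(y,c)$ preserves $W'$, then $y\in W'$.
Conversely, if $y\in W'$, then $q(y)=0$, so $c\in A$, and $E(y,c)$ preserves
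every real submodule containing $W'$.

By Shapiro's lemma and Lemma \ref{kill}, the map
\[
H_\ast(T,\hC_p(Y)\otimes M)\arr H_\ast(S',\hC_p(\Pe_{>W})\otimes M)
\]
is an isomorphism for every $p\ge0$. Hence it is an isomorphism for the whole
complexes, and $\hC_\ast(Y)$ is contractible.
\end{proof}

From now on in this section we assume that $V_0$ contains no hyperbolic pair.
Define groups $K_r\se U(\hyp^r)$ and posets $X_n$ by
\[
\begin{array}{lll}
K_r=\GL_r(R),&X_n=\II(V_n)&\text{in setting (I)},\\
K_r=\Sp_{2r}(A),&X_n=\Pe(V_n)&\text{in setting (II)}.
\end{array}
\]
Here $\GL_r(R)$ is the stabilizer of both $\sum Re_i$ and $\sum Rf_i$, and
$\Sp_{2r}(A)$ is the stabilizer of $\sum(Ae_i+Af_i)$. Write $C_\ast(G;M)$ for
the normalized standard complex of a group $G$. Block sum and the shuffle
product make $\bK=\bigoplus_rC_\ast(K_r)$ a differential graded algebra, and
$\bG=\bigoplus_nC_\ast(G_n;M)$ a left $\bK$-module. We call $r$ and $n$ the
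\emph{weight}. The algebra $\bK$ is augmented by the projection to its part
$\z$ of weight $0$. Let $Q_n$ be the part of weight $n$ of the normalized bar
construction $B(\z,\bK,\bG)$. It contains $C_\ast(G_n;M)$ as a subcomplex.

\begin{prp}\label{bar}
We have $H_\ast(Q_n)\simeq H_\ast(G_n,\hC_\ast(X_n)\otimes M)$.
\end{prp}
\begin{proof}
For $I=\{i_1<\dots<i_p\}\se\{1,\dots,n\}$ put
\[
L_I=K_{i_1}\times K_{i_2-i_1}\times\dots\times K_{i_p-i_{p-1}}\times
G_{n-i_p}\se G_n,
\]
with $L_\emptyset=G_n$. By the Eilenberg--Zilber theorem, $Q_n$ is
quasi-isomorphic to the total complex of $\bigoplus_IC_\ast(L_I;M)$. Here the
summand $I$ is shifted by $|I|$, and the second differential is the
alternating sum of the inclusions $L_I\se L_{I-\{i\}}$.

By Lemma \ref{trans}, the $G_n$-orbits of chains in $X_n$ are represented by
the standard chains, which are indexed by the sets $I$. In (I) we use that a
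basis $v_1,\dots,v_r$ of an isotropic summand extends to mutually orthogonal
hyperbolic pairs: choose a partner of $v_1$ orthogonal to $v_2,\dots,v_r$ and
continue. In (II) we use symplectic bases; the assumption on $V_0$ bounds the
ranks by $2n$. If $S_I$ is the stabilizer of the standard chain, then
$\hC_\ast(X_n)=\bigoplus_I\z[G_n/S_I]$. The inclusions $L_I\se S_I$ are
compatible with the faces, so it remains to see that they are homology
isomorphisms.

In (II) we have $L_I=S_I$. In (I) let $r=i_1$. Then
$S_I=N\rtimes(\GL_r(R)\times S')$, where $S'$ stabilizes a shorter standard
chain in $X_{n-r}$. The group $N$ is a central extension of $(V_{n-r})^r$ by
the $A$-module of $r\times r$ matrices $(c_{ij})$ with
$\bar c_{ij}=-\ep c_{ji}$ and $\bar c_{ii}\in\Lambda$. Apply Lemma \ref{kill}
to the scalars $A^\ast\se\GL_r(R)$, and use induction on $|I|$.
\end{proof}

Let $C_\ast(K_r,K_{r-1})$ be the relative complex, which for $r=0$ means $\z$.

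\begin{thm}\label{ss}
For $n\ge1$ there is a spectral sequence, concentrated in $0\le p\le n$,
\[
E^1_{p,q}=H_{p+q}\bigl(C_\ast(K_{n-p},K_{n-p-1})\otimes Q_p\bigr)
\Rightarrow H_{p+q}(G_n,G_{n-1};M).
\]
If $x\in H_\ast(K_{n-p})$ and $y\in H_\ast(G_p,M)$, then the image of
$x\otimes y$ in $E^1_{p,\ast}$ is a permanent cycle, and it represents the
image of $x\times y\in H_\ast(G_n,M)$.
\end{thm}
\begin{proof}
Let $\sigma$ be the generator of $C_0(K_1)$. Left multiplication by $\sigma$
is the stabilization map, both on $\bK$ and on $\bG$. The augmentation
$B(\bK,\bK,\bG)\arr\bG$ is a quasi-isomorphism of left $\bK$-modules. So
$B(\bK/\sigma\bK,\bK,\bG)\arr\bG/\sigma\bG$ is a quasi-isomorphism. In weight
$n$ the target computes $H_\ast(G_n,G_{n-1};M)$. Filter the source by the right
submodules of $\bK/\sigma\bK$ consisting of the elements of weight $\ge n-p$.
On the successive quotients $\bK$ acts through the augmentation, and this gives
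the $E^1$-term. For the last statement, represent $x\otimes y$ by a cycle of
bar length zero.
\end{proof}

\section{Stability theorems}

We feed the following two known results into the spectral sequence.

\begin{thm}\label{known}
Let $B$ be a commutative local ring with an infinite residue field.
\par{\rm (i) (Nesterenko--Suslin \cite{n-s})} The map
$H_l(\GL_r(B))\arr H_l(\GL_{r+1}(B))$ is bijective for $l\le r$. The product of
classes in $H_1(\GL_1(B))=B^\ast$ induces an isomorphism from the Milnor group
$K^M_r(B)$ to the cokernel of $H_r(\GL_{r-1}(B))\arr H_r(\GL_r(B))$.
\par{\rm (ii) (Schlichting \cite[Thm. 1.1]{sch})}
$H_l(\Sp_{2r}(B),\Sp_{2r-2}(B))=0$ for $l<2r$.
\end{thm}

\begin{thm}\label{A}
In setting {\rm (I)}, the map $H_l(G_n)\arr H_l(G_{n+1})$ is bijective for
$l\le n$.
\end{thm}
\begin{proof}
It suffices to show, for $n\ge1$, that $H_l(G_n,G_{n-1})=0$ for $l<n$ and that
$H_n(G_n)\arr H_n(G_n,G_{n-1})$ is surjective. By Theorem \ref{known}(i), the
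groups $K_r=\GL_r(R)$ have both properties.

By Theorem \ref{iso} and Proposition \ref{bar}, $H_l(Q_p)=0$ for $l<p$.
Moreover $H_p(G_p)\arr H_p(Q_p)$ is surjective. This is clear for $p=0$. It
holds for $p=1$ because $H_1(Q_1)=H_1(G_1,K_1)$, and for $p\ge2$ because
$H_p(Q_p)=H_0(G_p,{\rm St}_p)=0$.

By the K\"unneth theorem, in Theorem \ref{ss} we have $E^1_{p,q}=0$ for
$p+q<n$, and
\[
E^1_{p,n-p}=H_{n-p}(K_{n-p},K_{n-p-1})\otimes H_p(Q_p).
\]
This group is a quotient of $H_{n-p}(K_{n-p})\otimes H_p(G_p)$. By the last
statement of Theorem \ref{ss} and induction on the filtration, every class in
$H_n(G_n,G_{n-1})$ comes from $H_n(G_n)$.
\end{proof}

\begin{thm}\label{B}
In setting {\rm (II)}, let $M$ be a $\z[R^\ast]$-module on which the groups
$G_n=U(\hyp^n\perp V_0)$ act through the determinant. Then
\[
H_l(G_{n+1},G_n;M)=0\qquad\text{for $l\le2n$.}
\]
If $V_0\neq0$, this also holds for $l=2n+1$.
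\end{thm}
\begin{proof}
Moving hyperbolic planes from $V_0$ to $\hyp^n$ only strengthens the claim, so
we may assume that $V_0$ contains no hyperbolic pair. By Theorems \ref{real}
and \ref{odd} and Proposition \ref{bar}, $H_l(Q_p)=0$ for $l<d_p$ when
$p\ge1$. Trivially $H_l(Q_0)=0$ for $l<0$. By Theorem \ref{known}(ii), the
complex of free abelian groups $C_\ast(K_r,K_{r-1})$ has no homology below
degree $2r$. Since $2(n+1-p)+d_p=d_{n+1}$, the $E^1$-term for the pair
$(G_{n+1},G_n)$ vanishes in total degrees less than $d_{n+1}$.
\end{proof}

\begin{proof}[Proof of parts {\rm (i)} and {\rm (ii)} of the Main Theorem]
Part (i) is Theorem \ref{A}. For (ii), let $A$ be the fixed ring and choose
$\theta$ with $\theta-\bar\theta\in R^\ast$. Then $R=A\oplus A\theta$, the
coefficient of $\theta$ in $r$ being $(r-\bar r)/(\theta-\bar\theta)$, and $A$
is local with an infinite residue field. For $r=1$ or $r=\theta$, the element
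$\mu=r-\bar\ep\bar r$ is a unit, and $\bar\mu=-\ep\mu$. Multiplying the forms
by $\mu$, we may assume $\ep=-1$. The element $\theta/(\theta-\bar\theta)$ has
trace $1$, so $\Lambda=A$. Now apply Theorem \ref{B} with $V_0=0$ and $M=\z$.
\end{proof}

\begin{cor}
In setting {\rm (II)}, let $n\ge1$. Then $H_l(SU(V_{n+1}),SU(V_n))=0$ for
$l\le2n$, and also for $l=2n+1$ if $V_0\neq0$.
\end{cor}
\begin{proof}
Since $H_1(\inc)$ is surjective, $\det(G_n)=\det(G_{n+1})$. So $\z[\det(G_n)]$
is induced from the special unitary group, both for $G_n$ and for $G_{n+1}$. It
is a direct summand of $M=\z[R^\ast]$. Use Theorem \ref{B} and Shapiro's lemma.
\end{proof}

As in \cite[\S4]{mir}, stability gives a range for the Friedlander--Milnor
conjecture. The range obtained there is $l\le n-1$.

\begin{cor}
Let $G_n=U_{n,n}(\C)$, and let $BG_n^{\rm top}$ be its classifying space as a
Lie group. For every finite abelian group $M$, the map
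$H_l(G_n,M)\arr H_l(BG_n^{\rm top},M)$ is bijective for $l\le2n-1$.
\end{cor}
\begin{proof}
For $n=\infty$ the map is bijective in all degrees \cite[Thm. 1, 2]{kar}. In
the given range the source is stable by Theorem \ref{B}, and the target is
stable because $BG_n^{\rm top}\simeq BU(n)\times BU(n)$.
\end{proof}

\section{Optimality of the stability ranges}

In this section we prove part (iii) of the Main Theorem. The failure of
surjectivity is detected by familiar characteristic classes.

\begin{prp}\label{surj}
{\rm (i)} The map $H_{n+1}(O_{n,n}(\R))\arr H_{n+1}(O_{n+1,n+1}(\R))$ is not
surjective.
\par{\rm (ii)} If $V$ is a space of rank $m$ over $\C$ with complex
conjugation, then $H_{m+1}(U(V))\arr H_{m+1}(U(\hyp\perp V))$ is not
surjective.
\end{prp}
\begin{proof}
(i) The Lie group $O_{n+1,n+1}(\R)$ has the classifying space
$BO(n+1)\times BO(n+1)$. The Stiefel--Whitney class $w_{n+1}$ of the first
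factor vanishes on $O_{n,n}(\R)$. It is non-zero on the product of the
generators of $H_1$ of the factors of $\{\pm1\}^{n+1}\se O(n+1)$.

(ii) Theorem \ref{known}(i) gives a map
\[
H_{m+1}(U(\hyp\perp V))\arr H_{m+1}(\GL_{m+2}(\C))\simeq
H_{m+1}(\GL_{m+1}(\C))\arr K^M_{m+1}(\C)
\]
which kills the image of $H_{m+1}(U(V))$. Using an orthogonal basis, we see
that its image contains all symbols $\{z_1,\dots,z_{m+1}\}$ with $|z_i|=1$. If
the $z_i$ are algebraically independent, the symbol is non-zero, because
$d\log z_1\wedge\dots\wedge d\log z_{m+1}\neq0$.
\end{proof}

The failure of injectivity takes more work. Put $F_0=\F_7$ and
$F_r=F_{r-1}((t_r))$.

\begin{thm}\label{inj}
Let $n\ge2$ and $R=F_{n+1}((t))$, with the involution $t\mapsto-t$. Then
$H_{2n}(G_n)\arr H_{2n}(G_{n+1})$ is not injective.
\end{thm}

The class in the kernel will be a product of one class of degree $3$, of $n-2$
classes of degree $2$ and of one class of degree $1$. The idea of detecting
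unstable classes in $H_3(\SL_2)$ by valuations is due to Hutchinson \cite{hut}.
To detect products we use a symplectic version of the common basis complex of
Rognes \cite{rog}. From now on, chain complexes of simplicial complexes have
coefficients in $\F_2$ unless $\z$ is shown. We say that a basis \emph{splits}
a subspace or a lattice if the latter is spanned by multiples of basis vectors.

\begin{dfn}
Let $V$ be a symplectic space over a field. The vertices of the complex
$\DD(V)$ are the non-zero isotropic subspaces. A finite set of them is a
simplex if one symplectic basis splits them all. Put $D(V)=\hC_\ast(\DD(V))$.
A class in $H_l(\Sp(V),\z)$ is \emph{essential} if the map
$\z\arr\F_2=D(V)_0$ sends it to a non-zero element of $H_l(\Sp(V),D(V))$.
\end{dfn}

Let $F$ be a field of characteristic $\neq2$ and $\OO=F[[t]]$. Give $F((t))$
the trivial involution or the involution $t\mapsto-t$, and let $V=\hyp^n$ with
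$\ep=-1$. For an $\OO$-lattice $L\se V$ put $L^\#=\{v:h(v,L)\se\OO\}$. Let
$\BB$ be the poset of lattices with $tL^\#\se L\se L^\#$. Its realization is
the fixed point set of the isometric involution $\#$ of the Bruhat--Tits
building of $\SL(V)$, so it is contractible. For the trivial involution, $\BB$
is the building of $\Sp(V)$, and an apartment consists of the lattices split by
a symplectic basis \cite{a-n}.

For $L\in\BB$, the forms $h$ and $th$ induce non-singular forms on the
$F$-spaces $V_L'=L/tL^\#$ and $V_L''=L^\#/L$. The first is symplectic. The
second is symplectic for the trivial involution and symmetric otherwise. The
elements $L_1<L$ of $\BB$ correspond to the non-zero isotropic subspaces
$tL_1^\#/tL^\#$ of $V_L'$. The elements $L_1>L$ correspond to the non-zero
isotropic subspaces $L_1/L$ of $V_L''$. Distinct comparable lattices are not
conjugate.

\begin{lem}\label{contr}
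Let the involution be trivial, and let $s$ be a simplex of $\DD(V)$, possibly
empty. The union $\BB_s$ of the apartments of all symplectic bases that split
$s$ is contractible.
\end{lem}
\begin{proof}
Let $s=\{W_1,\dots,W_p\}$. Put $W_j^{(1)}=W_j$, $W_j^{(0)}=W_j^\perp$ and
$W_j^{(-1)}=V$. For $c\in\z$, let $Z_c$ be the sum of the subspaces
$\bigcap_jW_j^{(a_j)}$ with $\sum_j3^ja_j\ge c$. Take a symplectic basis that
splits $s$. Give a basis vector $v$ the degree $\sum_j3^ja_j$, where $a_j$ is
maximal with $v\in W_j^{(a_j)}$, and let $V(c)$ be spanned by the basis vectors
of degree $c$. Then $V(c)$ is dual to $V(-c)$, each $W_j$ is a sum of some of
the $V(c)$, and $Z_c=\bigoplus_{c'\ge c}V(c')$. So the $Z_c$ with $c>0$ form an
isotropic flag which depends only on $s$. Fix a complete isotropic flag $\Phi$
refining it.

Suppose that our basis also splits a simplex $\tau$ of $\BB$. The lattices
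$t^iL$ and $t^iL^\#$, for $L\in\tau$, induce a lattice chain in each $V(c)$.
The flag $\Phi$ induces a flag in $V(c)\simeq Z_c/Z_{c+1}$ for $c>0$, and an
isotropic flag in $V(0)$. In a Bruhat--Tits building, a simplex and a chamber
at infinity lie in a common apartment. So we can choose bases of the $V(c)$,
$c>0$, and a symplectic basis of $V(0)$, which split these chains and flags.
Together with the dual bases of the $V(-c)$ they split $s$, $\tau$ and $\Phi$.

Thus $\BB_s$ is a union of apartments which have the chamber $\Phi$ at
infinity. Any finite number of them have a non-empty convex intersection. The
nerve theorem completes the proof.
\end{proof}

Let $\delta$ denote conjugation by the similitude $e_i\mapsto te_i$,
$f_i\mapsto f_i$.

\begin{lem}\label{res}
Let $z\in H_i(\Sp_{2a}(F))$ and $z'\in H_j(\Sp_{2b}(F))$ be essential, with
$a,b\ge1$. Then the following classes are essential over $F((t))$:
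\[
z,\quad z-\delta_\ast z\ \in H_i(\Sp_{2a}),\qquad
z\times\delta_\ast z'\in H_{i+j}(\Sp_{2a+2b}).
\]
\end{lem}
\begin{proof}
Let $V$ be symplectic over $F((t))$, let $G=\Sp(V)$ and fix $L\in\BB$.
Consider the subcomplex $E=\bigoplus_sC_\ast(\BB_s)\otimes s$ of
$C_\ast(\BB)\otimes D(V)$. By Lemma \ref{contr}, the augmentation $E\arr D(V)$
is a quasi-isomorphism. For a non-zero isotropic subspace $W\se V$, let $W_L$
be the image of $W\cap L$ in $V_L'$ if this is non-zero, and the image of
$W\cap L^\#$ in $V_L''$ otherwise. Define
\[
E\arr\bigoplus_{L_1\in G\cdot L}
\hC_\ast\bigl(\DD(V'_{L_1})\ast\DD(V''_{L_1})\bigr)
=\bigoplus_{L_1\in G\cdot L}D(V'_{L_1})\otimes D(V''_{L_1})
\]
as follows. Send $\tau\otimes s$ to zero if $\tau$ has no vertex in $G\cdot L$.
If $\tau$ has the vertex $L_1\in G\cdot L$, list the subspaces corresponding to
its other vertices and the subspaces $W_{L_1}$, $W\in s$. Send $\tau\otimes s$
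to the simplex with these vertices, or to zero if the list has a repetition.
They do form a simplex: a symplectic basis splitting $\tau$ and $s$ induces
symplectic bases of $V'_{L_1}$ and $V''_{L_1}$ which split them all. This is a
$G$-equivariant chain map. By Shapiro's lemma and the K\"unneth theorem it
induces
\[
\rho_L:H_\ast(G,D(V))\arr
H_\ast(\Sp(V_L'),D(V_L'))\otimes H_\ast(\Sp(V_L''),D(V_L'')).
\]
A class coming from the stabilizer of a vertex $L_2$ is represented in $E$ with
the coefficient $L_2\otimes\emptyset$. So $\rho_L$ kills it if
$L_2\notin G\cdot L$. If $L_2=L$, its image is obtained from the reduction map
of the stabilizer to $\Sp(V_L')\times\Sp(V_L'')$.

For $L=\OO^{2a}$, it follows that $\rho_L(z)\neq0$. The class $\delta_\ast z$
comes from the stabilizer of $\sum(\OO te_i+\OO f_i)$, which is not conjugate
to $L$, so $\rho_L(\delta_\ast z)=0$. For the product, take
$L=\OO^{2a}\oplus\sum_{i>a}(\OO te_i+\OO f_i)$. The group
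$\Sp_{2a}(F)\times\delta(\Sp_{2b}(F))$ fixes $L$ and reduces isomorphically to
$\Sp(V_L')\times\Sp(V_L'')$. Hence $\rho_L(z\times\delta_\ast z')$ is a tensor
product of two non-zero vectors.
\end{proof}

\begin{lem}\label{ess}
There are essential classes $y\in H_3(\SL_2(F_0))$ and $w\in H_2(\SL_2(F_3))$.
\end{lem}
\begin{proof}
For a symplectic plane, $\DD$ is the complete graph on the projective line. The
stabilizers of a vertex, of an edge and of an oriented edge are a Borel
subgroup $B$, the normalizer $N$ of a torus $T$, and $T$.

Let $\Gamma=\mathit{PSL}_2(\F_7)$. In $\Gamma$ the groups $B$ and $T$ have odd
order, and $N$ has order $6$. So the kernel of
$H_3(\Gamma,\F_2)\arr H_3(\Gamma,D)$, which is the image of
$H_3(\Gamma,C_\ast(\DD))$, comes from a subgroup of order $2$. This subgroup
lies in a cyclic group of order $4$, and $H_3(\z/2,\F_2)\arr H_3(\z/4,\F_2)$ is
zero. Hence the kernel is trivial.

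It is well known that $H_1(\Gamma,\F_2)=0$, that $\dim H_3(\Gamma,\F_2)=2$ and
that $H_2(\SL_2(\F_7),\z)=0$; see \cite{a-m}. By the spectral sequence of the
central extension, the map $H_3(\SL_2(\F_7),\F_2)\arr H_3(\Gamma,\F_2)$ has a
cokernel of dimension at most $1$, so it is non-zero. Every class in its source
lifts to integral homology. This gives $y$.

Now let $G=\SL_2(F_3)$ and $J=H_0(G,H_1(\DD,\z))$, so that $H_2(G,D)=J/2J$.
There is an exact sequence
\[
H_2(G,\z)\arr J\arr H_1(G,C_\ast(\DD,\z))=(B\ast_TN)^{\rm ab}.
\]
As $B^{\rm ab}=T$, the last group is $N^{\rm ab}$. It is generated by a Weyl
element and $F_3^\ast/F_3^{\ast2}$, hence by $5$ elements. So if there were no
essential class, we would have $\dim J/2J\le5$. On the other hand, the Maslov
index
\[
(v_1,v_2,v_3)\mapsto\langle h(v_1,v_2)h(v_2,v_3)h(v_3,v_1)\rangle
\]
is an invariant alternating cocycle on the projective line. It defines a
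surjection from $J$ to the Witt group $W(F_3)$. By Springer's theorem
$W(F_3)\simeq W(\F_7)^8\simeq(\z/4)^8$, so $\dim J/2J\ge8$.
\end{proof}

\begin{lem}\label{dies}
For $y\in H_3(\SL_2(F_0))$, the class $y-\delta_\ast y\in H_3(\SL_2(F_1))$ maps
to zero in $H_3(\Sp_4(F_1))$.
\end{lem}
\begin{proof}
We use the Grothendieck--Witt spectra $\GW^{[i]}$ of a field of characteristic
$\neq2$. The base point components of the infinite loop spaces of $\GW^{[0]}$
and $\GW^{[2]}$ are $BO^+$ and $B\Sp^+$, and there are exact triangles
\[
\GW^{[i]}\arr K\arr\GW^{[i+1]}\arr\Sigma\GW^{[i]},
\]
whose first two maps are the forgetful and the hyperbolic map
\cite[Thm. 6.1 and App. A]{sch2}. Let $\eta$ be the topological Hopf element.

We claim that $\pi_2\GW^{[1]}(F_0)=\eta\cdot\pi_1\GW^{[1]}(F_0)$. Since
$K_2(F_0)=0$, the boundary map identifies $\pi_2\GW^{[1]}(F_0)$ with the kernel
of $\det:O(F_0)^{\rm ab}\arr F_0^\ast$. For a form $\langle a\rangle$ of rank
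one, $\eta\langle a\rangle$ is the class of the interchange map of
$\langle a\rangle\perp\langle a\rangle$. This is a reflection, and the class of
every reflection arises in this way. So the kernel is generated by the elements
$\eta(\langle a\rangle-\langle a'\rangle)$. As
$\langle a\rangle-\langle a'\rangle$ has rank zero, it lifts to
$\pi_1\GW^{[1]}(F_0)$. This proves the claim.

Let $j,j':\GW^{[2]}(F_0)\arr\GW^{[2]}(F_1)$ be induced by extension of scalars,
followed in the case of $j'$ by multiplication of the form by $t_1$. A
hyperbolic space $P\oplus P^\ast$ is naturally isometric to its multiple by
$t_1$. So $j-j'$ vanishes on $K(F_0)$ and factors through
$\Sigma\GW^{[1]}(F_0)$. By the claim, its image on $\pi_3$ consists of
multiples of $\eta$. These factor through $S^2$, so the Hurewicz map kills
them. The space $B\Sp(F_0)^+$ is simply connected, so its Hurewicz map is
surjective in degree $3$. Therefore $j$ and $j'$ agree on $H_3(\Sp(F_0))$, that
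is, $y-\delta_\ast y$ maps to zero in $H_3(\Sp(F_1))$. By Theorem
\ref{known}(ii) this group is $H_3(\Sp_4(F_1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Take $y$ and $w$ from Lemma \ref{ess}. Let $z_1\in H_3(\SL_2(F_3))$ be the image
of $y-\delta_\ast y\in H_3(\SL_2(F_1))$. For $m\ge2$ put
\[
z_m=z_{m-1}\times\delta_\ast w\in H_{2m+1}(\Sp_{2m}(F_{m+2})),
\]
where $\delta$ is formed with the variable $t_{m+2}$. By Lemma \ref{res} every
$z_m$ is essential. By Lemma \ref{dies}, applied to the first factor, $z_m$ maps
to zero in $H_{2m+1}(\Sp_{2m+2}(F_{m+2}))$.

Let $F=F_{n+1}$ and $R=F((t))$. As in section 4 we may take $\ep=-1$. Let
$u\in G_n$ be the element of order two given by $e_n\mapsto tf_n$ and
$f_n\mapsto t^{-1}e_n$, fixing the other basis vectors. Then $G_n$ contains
$\Sp_{2n-2}(F)\times\langle u\rangle$, and we have the class
\[
\zeta=z_{n-1}\times[u]\in H_{2n}(G_n).
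\]
It maps to zero in $H_{2n}(G_{n+1})$, since it already does so in the homology
of $\Sp_{2n}(F)\times\langle u\rangle$.

It remains to show that $\zeta\neq0$. The group
$\Sp_{2n-2}(F)\times\langle u\rangle$ fixes the vertex
$L=\OO^{2n-2}\oplus\OO e_n\oplus\OO tf_n$ of $\BB$. Here $V_L'=F^{2n-2}$, and
$V_L''$ is a symmetric hyperbolic plane whose two isotropic lines are
interchanged by $u$. Let $\Sigma$ be the set of these two lines. The link of
$L$ is a subcomplex of $\DD(V_L')\ast\Sigma$. Send a simplex of $\BB$ with a
vertex conjugate to $L$ to the opposite face, in the link of that vertex, and
send the other simplices to zero. Since $\BB$ is contractible, we obtain, as in
Lemma \ref{res}, a homomorphism
\[
H_\ast(G_n,\F_2)\arr H_\ast(\Sp(V_L'),D(V_L'))\otimes
H_\ast(\z/2,\hC_\ast(\Sigma)).
\]
It takes $\zeta$ to the tensor product of the images of $z_{n-1}$ and $[u]$. The
first is non-zero because $z_{n-1}$ is essential. The second is non-zero
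because $\z/2$ acts freely on $\Sigma$.
\end{proof}

\begin{rem}
(i) The classes $z_m$ show that $H_{2m+1}(\Sp_{2m})\arr H_{2m+1}(\Sp_{2m+2})$
need not be injective, for any $m\ge1$. For $m=1$ this was known \cite{sa-s}.
\par(ii) In part (ii) of the Main Theorem it is not enough that the involution
be non-trivial on $R$. For $R=\R[x]/(x^2)$, $\bar x=-x$ and $\ep=1$, the groups
$G_n$ retract compatibly onto $O_{n,n}(\R)$, and Proposition \ref{surj}(i)
applies.
\par(iii) Proposition \ref{surj}(ii), with $V_0$ of rank one, shows that the
second bound of Theorem \ref{B} is optimal as well.
\par(iv) Optimality refers to the class of rings considered; a particular ring
may have a better range. We have not computed the first relative group
$H_{2n+1}(G_{n+1},G_n)$, and we make no claim about injectivity in degree $2$
for $n=1$.
\end{rem}

\end{document}
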